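# A short proof of the large deviation principle for nearly critical space–time Hawkes processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Wang and Zhu proved a large deviation principle (LDP) for the event measure of a high-density, nearly critical space–time Hawkes process. Their lower bound approximates every finite-action measure by smoothly controlled ones and realizes each control by changing the intensity. We give a proof that needs neither step. It uses one exact formula for exponential moments, Cramér's theorem in $\mathbb R^p$, and the substitution $\phi\mapsto\phi/(1+h\phi)$. The same formula gives their central limit theorem and moderate deviation principle. Finite-mean and heavy-tailed delays are treated together.

## 1. Introduction

### 1.1 The model

Fix $d\ge1$, $T>0$, $\alpha>1$ and a bounded Borel function $\lambda_0\ge0$ on $\mathbb R^d$. Let $(S,\Xi)$ be a random point of $(0,\infty)\times\mathbb R^d$, where $\Xi$ is centered and has a finite, positive definite covariance $\Sigma$. There are two cases, each with a measure $\gamma$ on $[0,\infty)$.

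* **(F)** $m=\mathbb ES<\infty$, and $S,\Xi$ may be dependent. Put $\eta=1$, and let $\gamma$ be the point mass of size $m$ at $0$.
* **(H)** $S,\Xi$ are independent and $\mathbb P(S>s)\sim c_Hs^{-\eta}$ with $0<\eta<1$. Put $\gamma(ds)=c_Hs^{-\eta}ds$.

For $\varepsilon\in(0,1]$ let
$$\tau=\varepsilon^2,\qquad \delta=\varepsilon^{2\eta},\qquad n=\varepsilon^{-\eta(\alpha-1)},\qquad \xi=(\tau S,\sqrt\delta\,\Xi).$$
The branching ratio $a=a_\varepsilon\in(0,1]$ satisfies $(1-a)/\delta\to\kappa\in[0,\infty)$ as $\varepsilon\to0$.

Write $\Omega=[0,T)\times\mathbb R^d$, $E=(0,T)\times\mathbb R^d$ and $y=(t,x)$. Functions on $\Omega$ are extended by zero. Functions in $\mathcal C=C_c^\infty(\Omega)$ need not vanish at $t=0$.

For $r>0$, take a Poisson process of *ancestors* on $\{t<0\}$ with intensity $r\delta^{-2}\lambda_0(x)\,dy$. An individual at $y$ has a Poisson($a$) number of children, placed at independent copies of $y+\xi$. Children outside $\Omega$ are discarded. The others are called *events*, and they reproduce in the same way. Let $X^r_\varepsilon$ give mass $\delta^2$ to each event, and put
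$$\mathcal N_\varepsilon=X_\varepsilon^n/n,\qquad \mu_\varepsilon=\mathbb E\,\mathcal N_\varepsilon .$$
This is the cluster construction [3] of the event measure of [1], written in the macroscopic coordinates $(\tau t,\sqrt\delta x)$.

Let $\sigma_r$ be the subordinator with Laplace exponent $\psi(z)=z\int e^{-zs}\gamma(ds)$. Thus $\psi(z)=mz$ in (F), and $\psi(z)=c_H\Gamma(1-\eta)z^\eta$ in (H). Let $B_r$ be an independent Brownian motion with generator $\mathcal B=\frac12\Sigma:D_x^2$. The generator and the potential of $(\sigma,B)$, killed at rate $\kappa$, are
$$L\phi=\int\partial_t\phi(t+s,x)\,\gamma(ds)+\mathcal B\phi-\kappa\phi,\qquad Af=\int_0^\infty e^{-\kappa r}\,\mathbb Ef(t+\sigma_r,x+B_r)\,dr .$$
On $\Omega$ define
$$\beta=\gamma(dt)\,\lambda_0(x)dx,\qquad \rho=A^*\beta,\quad\text{that is,}\quad\rho(f)=\beta(Af).$$
We identify measures with their densities. In (F), $L=m\partial_t+\mathcal B-\kappa$ and $\rho(t)=P_t\lambda_0$, where $P_t=e^{t(\mathcal B-\kappa)/m}$. In (H), $L$ and $\rho$ are the fractional generator and the fractional mean density of [1, §8].

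### 1.2 The theorems

Let $\mathsf E$ be the space of positive Radon measures on $\Omega$ with the vague topology. Set $J(\nu)=\infty$ if $\nu(\Omega)=\infty$, and otherwise
$$J(\nu)=\sup_{\phi\in\mathcal C}\big\{\nu(-L\phi-\tfrac12\phi^2)-\beta(\phi)\big\}.\tag{1}$$

**Theorem 1 (large deviations).** *Suppose $0<\int\lambda_0<\infty$.*

*(i) $\mathcal N_\varepsilon$ satisfies the full LDP in $\mathsf E$ with speed $n$ and good rate function $J$.*

*(ii) $J(\nu)<\infty$ if and only if $\nu$ has a density $q\in L^1(\Omega)$ such that*
$$q=\rho+A^*(uq)\quad\text{for some }u\in L^2(q\,dy).\tag{2}$$
*Then $u$ is unique and $J(\nu)=\frac12\int u^2q$. In case (F), equation (2) is equivalent to*
$$q\in C([0,T];L^1(\mathbb R^d)),\qquad q(0)=\lambda_0,\qquad m\partial_tq=\mathcal Bq-\kappa q+uq\ \text{ in }\mathcal D'(E).\tag{3}$$

**Theorem 2 (fluctuations and moderate deviations).** *Here $\lambda_0$ need not be integrable. Let $Y_\varepsilon=\frac{\sqrt n}{b}(\mathcal N_\varepsilon-\mu_\varepsilon)$, and give $\mathcal D'(E)$ the weak topology.*

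*(i) If $b=1$, then $Y_\varepsilon$ converges in law to the centered Gaussian field $Z$ with covariance $\rho(Af\,Ag)$. Equivalently, $Z(f)=\int\sqrt\rho\,Af\,dW$ for a white noise $W$.*

*(ii) If $b=b_\varepsilon\to\infty$ and $b/\sqrt n\to0$, then $Y_\varepsilon$ satisfies the LDP with speed $b^2$ and good rate function*
$$I(z)=\sup_{f\in\mathcal D(E)}\big\{z(f)-\tfrac12\rho((Af)^2)\big\}=\inf\big\{\tfrac12\|\zeta\|_{L^2(E)}^2:\ z=A^*(\sqrt\rho\,\zeta)\big\}.$$

In (F), the formulas for $Z$ and $z$ are the mild forms, with zero initial data, of $m\partial_tZ=\mathcal BZ-\kappa Z+\sqrt\rho\,\dot W$ and $m\partial_tz=\mathcal Bz-\kappa z+\sqrt\rho\,\zeta$.

### 1.3 Previous results and what is new

Both theorems are due to Gao, Wang and Zhu. They are Theorems 3.2–3.4 of [1] in case (F), and Theorems 8.3, 8.4 and 8.6 in case (H). To my knowledge, [1] contains the only previous proofs. Its supplementary results on centering bias and on partial bounds for infinite mass are not treated here.

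The hydrodynamic and superprocess limits are in [2]. For super-Brownian motion, related LDPs are due to Fleischmann, Gärtner and Kaj [4] and to Schied [5]. Xiang [6] established the explicit rate function for finite nonzero initial measures. We use no result from these papers.

**The new contribution is the proof.** Its main step is Proposition 7, which bounds the Legendre transform of $J$ using subsolutions of a Riccati equation. The exponential moments of a *positive* random measure are monotone in the test function, so subsolutions are all that Cramér's lower bound needs. We never have to determine where exponential moments blow up.

| In [1] | Here |
|---|---|
| Approximation by smooth controls, separately in each case (Lemmas 6.5, 8.8) | Proposition 7 |
| Tilted processes, their laws of large numbers and likelihood ratios (Lemmas 6.7, 6.8, 8.9) | Splitting the ancestors into independent groups |
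| Exponential martingales, concentration of the past, holomorphic cluster transforms (Lemmas 4.2, 6.3) | Lemmas 4 and 5, and a real contraction |
| Mass–energy estimates (Proposition 6.4, Lemma 8.7) | Not needed |
| Local Fourier and Sobolev estimates (Lemma 5.2) | Jensen's inequality |

Several ingredients are borrowed. The cluster equation, the weighted renewal bound, the generator expansion and the contraction for small sources appear in [1, 2], and are reproved below. Combining the branching property with Cramér's theorem is familiar from superprocess theory [4, 5]. The block argument is the classical convexity argument of [7]. The Riesz argument in Lemma 6 is standard in hydrodynamic large deviations [8]. Truncating the nonlinearity and making a concave change of unknown are devices from the theory of blow-up [9, 10].

### 1.4 Textbook tools

Besides the exponential formula for Poisson processes, we use the following.

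**Cramér's lower bound** [11, Corollary 6.1.6]. Let $\bar\zeta_k$ be the mean of $k$ independent copies of a random vector $\zeta\in\mathbb R^p$. If $V$ is open and $x\in V$, then
$$\liminf_{k\to\infty} k^{-1}\log\mathbb P(\bar\zeta_k\in V)\ge-\sup_\theta\{\theta\cdot x-\log\mathbb Ee^{\theta\cdot\zeta}\}.$$

**The Gärtner–Ellis theorem** [11, Corollary 4.6.14], for Theorem 2 only. Consider an exponentially tight family of Borel laws on a locally convex Hausdorff space. If its limiting scaled log-moment generating function is finite and Gateaux differentiable, then the LDP holds with the Legendre transform as good rate function.

**Prokhorov's theorem** [12, Theorem 8.6.7]. A sequence of Radon laws on a completely regular space that is uniformly tight on metrizable compact sets has a weakly convergent subsequence.

**Riesz representation.** Let $\ell$ be a linear form on a vector space, and $H$ a linear map from that space to a Hilbert space. With $\inf\varnothing=\infty$,
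$$\sup_f\{\ell(f)-\tfrac12\|Hf\|^2\}=\inf\{\tfrac12\|u\|^2:\ \ell=\langle u,H\,\cdot\,\rangle\}.\tag{4}$$
Indeed, completing the square gives "$\le$". If the left side is $s<\infty$, scaling $f$ gives $\ell(f)^2\le2s\|Hf\|^2$. Riesz's theorem then provides $u$ with $\|u\|^2\le2s$.

## 2. Linear estimates

Throughout, $\varepsilon$ is small and constants do not depend on it. On Borel functions on $\Omega$ we use the norms
$$\|f\|=\sup|f|,\qquad \|f\|_*=\|f\|+\sup_t\int|f(t,x)|\,dx .$$
The second is needed only for Theorem 2. The closures of $\mathcal C$ in these norms are algebras, denoted $C_0$ and $C_*$. For $z>0$, let $e_z(t,x)=e^{-zt}$ on $\Omega$.

Define operators on functions on $\Omega$ by
$$Kf(y)=a\,\mathbb Ef(y+\xi),\qquad L_\varepsilon=\frac{K-1}\delta,\qquad A_\varepsilon=\delta\sum_{j\ge0}K^j .$$
The formula for $Kf(y)$ also makes sense when $t<0$. Summing over generations gives
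$$\mu_\varepsilon(f)=\mathbb EX^1_\varepsilon(f)=\beta_\varepsilon(A_\varepsilon f),\qquad\text{where}\quad \beta_\varepsilon(\phi)=\delta^{-1}\int_{t<0}\lambda_0(x)K\phi(y)\,dy .$$

**Lemma 3.**

*(a) $Ae_z\le e_z/\psi(z)$ and $-L_\varepsilon e_z\ge\psi_\varepsilon(z)e_z$, where $\psi_\varepsilon(z)\to\psi(z)$.*

*(b) On bounded functions, $A_\varepsilon=(-L_\varepsilon)^{-1}$. In both norms, $A$ and $A_\varepsilon$ are bounded by a constant $M\ge1$. The functionals $\beta,\beta_\varepsilon$ are uniformly bounded for $\|\cdot\|_*$, and also for $\|\cdot\|$ if $\lambda_0\in L^1$.*

*(c) For $\phi\in\mathcal C$ we have $\beta_\varepsilon(\phi)\to\beta(\phi)$, $\|L_\varepsilon\phi-L\phi\|_*\to0$ and $A(-L\phi)=\phi$. The subspace $L\mathcal C\subset\mathcal C$ is dense in $C_*$ and in $C_0$.*

*(d) If $g\in C_*$, then $Ag\in C_*$, $\|A_\varepsilon g-Ag\|_*\to0$ and $\mu_\varepsilon(g)\to\rho(g)$. If $\lambda_0\in L^1$, the same holds for $C_0$ and $\|\cdot\|$.*

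*Proof.* Let $H$ be a bounded continuous function from $[0,T]\times\mathbb R^d$ to a Banach space. Dominated convergence gives
$$\delta^{-1}\,\mathbb E\int_0^{T\wedge\tau S}H(s,\sqrt\delta\,\Xi)\,ds\longrightarrow\int_{[0,T]}H(s,0)\,\gamma(ds).\tag{5}$$
In (F), substitute $s=\tau s'$ and use $\mathbb ES<\infty$. In (H), use independence and the fact that $\delta^{-1}\mathbb P(\tau S>s)$ is at most $Cs^{-\eta}$ and tends to $c_Hs^{-\eta}$.

(a) The same domination gives
$$\psi_\varepsilon(z):=\delta^{-1}(1-\mathbb Ee^{-z\tau S})=\delta^{-1}\mathbb E\int_0^{\tau S}ze^{-zs}ds\to\psi(z).$$
The two inequalities follow from $\mathbb Ee^{-z\sigma_r}=e^{-r\psi(z)}$ and $Ke_z\le(\mathbb Ee^{-z\tau S})e_z$.

(b) The last inequality shows that the series $A_\varepsilon$ converges geometrically, and that $A_\varepsilon e_1\le e_1/\psi_\varepsilon(1)$. Both $A$ and $A_\varepsilon$ have the form $f\mapsto\int_\Omega f(\cdot+y)\,U(dy)$ for a positive measure $U$. Evaluating the bounds for $e_1$ at the origin shows that $U(\Omega)$ is bounded. Forward translations increase neither norm, which gives $M$. Next,
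$$\beta_\varepsilon(\phi)=a\delta^{-1}\,\mathbb E\int_0^{T\wedge\tau S}\!\int\lambda_0(x)\,\phi(s,x+\sqrt\delta\,\Xi)\,dx\,ds.\tag{6}$$
The inner integral is bounded by $\|\lambda_0\|_\infty\|\phi\|_*$ and by $\|\lambda_0\|_{L^1}\|\phi\|$. Apply (5) with $H=1$. The bounds for $\beta$ follow from $\gamma([0,T])<\infty$.

(c) Equations (5) and (6) give $\beta_\varepsilon(\phi)\to\beta(\phi)$. Since $\mathbb E\Xi=0$, Taylor's formula gives
$$\frac{\mathbb E\phi(y+\xi)-\phi(y)}\delta=\frac1\delta\,\mathbb E\int_0^{T\wedge\tau S}\!\partial_t\phi(t+s,x+\sqrt\delta\,\Xi)\,ds+\mathbb E\int_0^1(1-r)\,\Xi^\top D_x^2\phi(t,x+r\sqrt\delta\,\Xi)\,\Xi\,dr .$$
Forward translates of a function in $\mathcal C$ depend boundedly and continuously on the translation, in the norm $\|\cdot\|_*$. So (5) applies to the first term, and dominated convergence to the second. Together with $(1-a)/\delta\to\kappa$, this gives $\|L_\varepsilon\phi-L\phi\|_*\to0$.

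The identity $A(-L\phi)=\phi$ is Dynkin's formula, since $\sigma_r\to\infty$. For $g\in\mathcal C$, the function $Ag$ is smooth and vanishes near $t=T$. Also $-LAg=g$, because $A$ commutes with derivatives and forward translations. Let $\chi_R(x)=\chi(x/R)$, where $\chi\in C_c^\infty(\mathbb R^d)$ equals $1$ near $0$. Then $\chi_RAg\in\mathcal C$, and as $R\to\infty$,
$$-L(\chi_RAg)=\chi_Rg-(\mathcal B\chi_R)Ag-\nabla\chi_R\cdot\Sigma\,A\nabla g\longrightarrow g\quad\text{in }\|\cdot\|_* .$$
This proves density.

(d) If $g=-L\phi$ with $\phi\in\mathcal C$, then $Ag=\phi$ and $A_\varepsilon g-\phi=A_\varepsilon(L_\varepsilon\phi-L\phi)\to0$. Hence $\mu_\varepsilon(g)\to\beta(\phi)=\rho(g)$. The general case follows by density and (b). ∎

## 3. Exponential moments

When $\mu_\varepsilon(|f|)<\infty$, put $\Lambda_\varepsilon(f)=\log\mathbb Ee^{X^1_\varepsilon(f)}\in(-\infty,\infty]$. This is nondecreasing in $f$. The ancestors, marked by their descendants, form a Poisson process with intensity proportional to $r$. Therefore
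$$\log\mathbb Ee^{n\mathcal N_\varepsilon(f)}=n\Lambda_\varepsilon(f).\tag{7}$$
Let $G(s)=\delta^{-2}(\delta s-\log(1+\delta s))$. Since $G'(s)=s/(1+\delta s)$,
$$|G'(s)|\le2|s|,\qquad|G(s)-\tfrac12s^2|\le\delta|s|^3\qquad\text{for }\delta|s|\le\tfrac12.\tag{8}$$
The next lemma chooses a solution of the cluster equation first and reads off its source.

**Lemma 4.** *Let $\delta\|\phi\|\le\frac12$, and suppose that $\lambda_0\in L^1$ or $\|\phi\|_*<\infty$. Then $f=-L_\varepsilon\phi-G(\phi)$ satisfies*
$$\Lambda_\varepsilon(f)=\delta^{-2}\int_{t<0}\lambda_0\,(e^{\delta K\phi}-1)\,dy,\qquad\text{and hence}\qquad|\Lambda_\varepsilon(f)-\beta_\varepsilon(\phi)|\le\delta\|\phi\|\,\beta_\varepsilon(|\phi|).$$

*Proof.* For $y\in\Omega$, let $F(y)$ be the expected product of $e^{\delta^2f}$ over an event at $y$ and all its descendants. This family is almost surely finite, because $a\le1$. The definition of $f$ says exactly that $\hat F=1+\delta\phi$ solves
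$$\hat F=\exp\{\delta^2f+K(\hat F-1)\}.\tag{9}$$
By the Poisson formula, the right side is $e^{\delta^2f}$ times the expected product of $\hat F$ over the children. Iterating,
$$\hat F(y)=\mathbb E\Big[\prod_{\text{generations}<j}e^{\delta^2f}\prod_{\text{generation }j}\hat F\Big].$$
Fatou's lemma gives $F\le\hat F$. Conditioning on the children shows that $F$ also solves (9). So $\Delta=\hat F-F$ satisfies
$$0\le\Delta=\hat F\,(1-e^{-K\Delta})\le2K\Delta .$$
Thus $\|\Delta/e_z\|\le2\,\mathbb Ee^{-z\tau S}\,\|\Delta/e_z\|$. Taking $z$ large gives $\Delta=0$.

For an ancestor at $y$, the expected product of $e^{\delta^2f}$ over its descendants is therefore $e^{K(F-1)(y)}=e^{\delta K\phi(y)}$. The Poisson formula for the ancestors gives the identity. The estimate follows from $|e^s-1-s|\le s^2$ for $|s|\le\frac12$, and from $(K\phi)^2\le\|\phi\|\,K|\phi|$. ∎

**From here through Section 5, assume $0<\int\lambda_0<\infty$.** Define $Q:C_0\to C_0$ by
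$$Qg=g-\tfrac12(Ag)^2 .$$
For $g=-L\phi$, the expression maximized in (1) is $\nu(Qg)-\rho(g)$.

**Lemma 5.** *For every $g\in C_0$ we have $\Lambda_\varepsilon(Qg)\to\rho(g)$. Moreover, $\limsup\Lambda_\varepsilon(Qg+c)<\infty$ for some constant $c=c(g)>0$.*

*Proof.* Choose $z$ with $\psi(z)>\|Ag\|+3$, and put $c=e^{-zT}$. For fixed $0<|\theta|\le1$, apply Lemma 4 to $\phi=A_\varepsilon g+\theta e_z$. By (8) and Lemma 3, the corresponding source $f_\varepsilon$ satisfies
$$f_\varepsilon=Qg+\theta\big[-L_\varepsilon e_z-e_zAg-\tfrac\theta2e_z^2\big]+o(1),\qquad \Lambda_\varepsilon(f_\varepsilon)=\rho(g)+\theta\beta_\varepsilon(e_z)+o(1),$$
where the first error is uniform on $\Omega$. By Lemma 3(a), the bracket is at least $2c$ for small $\varepsilon$. So eventually $f_\varepsilon\ge Qg+c\theta$ if $\theta>0$, and $f_\varepsilon\le Qg$ if $\theta<0$.

Now use the monotonicity of $\Lambda_\varepsilon$ and the boundedness of $\beta_\varepsilon(e_z)$. Letting $\theta\to0$ from both sides gives the first claim, and $\theta=1$ gives the second. ∎

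## 4. The rate function

**Lemma 6.** *Theorem 1(ii) holds, and $J(\nu)<\infty$ implies $\nu\ll\rho$.*

*Proof.* Let $\nu$ be finite. By (4), $J(\nu)<\infty$ if and only if some $u\in L^2(\nu)$ satisfies
$$\nu(-L\phi)=\beta(\phi)+\nu(u\phi)\qquad(\phi\in\mathcal C).\tag{10}$$
Since $\mathcal C$ is dense in $L^2(\nu)$, this $u$ is unique, and $J(\nu)=\frac12\nu(u^2)$. The signed measure $u\nu$ is finite. So by Lemma 3(c), equation (10) is equivalent to $\nu(g)=\beta(Ag)+\nu(uAg)$ for all $g\in C_0$, that is, to $\nu=A^*(\beta+u\nu)$.

The operator $A^*$ is convolution with the potential measure of the killed process $(\sigma,B)$. That measure has a strictly positive density on $\{t>0\}$. In (F) the density is a heat kernel, and in (H) it is a mixture of products of one-sided stable and Gaussian densities. Hence $\nu$ has a density, which gives (2). Since $\lambda_0$ is nonzero, $\beta$ charges every strip $[0,t)\times\mathbb R^d$. Thus $\rho>0$ almost everywhere, and $\nu\ll\rho$.

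In (F), equation (2) reads
$$q(t)=P_t\lambda_0+m^{-1}\int_0^tP_{t-s}(uq)(s)\,ds .$$
Here $uq\in L^1(\Omega)$, and $P_t$ is a strongly continuous contraction semigroup on $L^1$. So $q\in C([0,T];L^1)$ and $q(0)=\lambda_0$, and (10) gives the equation in (3).

Conversely, test (3) against $\phi\in\mathcal C$ multiplied by a cutoff vanishing near $t=0$. As the cutoff is removed, the continuity of $q$ at $0$ gives (10). ∎

The following is the key step. The condition $Qg\le f$ says that $v=Ag$ is a subsolution of the Riccati equation $-Lv=f+\frac12v^2$.

**Proposition 7.** *If $J(\nu)<\infty$ and $f\in C_0$, then*
$$\nu(f)-J(\nu)\le\Psi(f):=\sup\{\rho(g):\ g\in C_0,\ Qg\le f\}.$$

*Proof.* We may assume $\Psi(f)<\infty$.

**Step 1: a concave substitution.** We claim that if $h>0$, $g\in C_0$ and $\inf(1+hAg)>0$, then
$$J(\nu)+\rho(g)\ \ge\ \nu\Big(\frac{Qg}{(1+hAg)^2}\Big).\tag{11}$$
Both sides are continuous in $g$ on this open subset of $C_0$. By Lemma 3(c), we may therefore take $g=-L\phi$ with $\phi\in\mathcal C$, so that $Ag=\phi$.

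On $(-1/h,\infty)$, the function $\Phi(s)=s/(1+hs)$ is concave, and
$$\Phi(0)=0,\qquad\Phi(s)\le s,\qquad\Phi'(s)=(1+hs)^{-2},\qquad\Phi(s)^2=\Phi'(s)\,s^2 .$$
Apply the tangent-line inequality for $\Phi$ at $\phi(y)$ to the random variable that equals $\phi(y+\xi)$ with probability $a$, and $0$ otherwise. This gives $L_\varepsilon\Phi(\phi)\le\Phi'(\phi)L_\varepsilon\phi$. Letting $\varepsilon\to0$ gives the same inequality for $L$. So the test function $w=\Phi(\phi)\in\mathcal C$ satisfies
$$-Lw-\tfrac12w^2\ge\Phi'(\phi)\,Qg,\qquad\beta(w)\le\beta(\phi)=\rho(g).$$
Inserting $w$ in (1) proves (11).

**Step 2: subsolutions by truncation.** For $k\ge1$, consider the map
$$g\mapsto f+\tfrac12\min\{(Ag)^2,k^2\}$$
on $C_0$. By Lemma 3(a), it is a contraction for the equivalent norm $\|g/e_z\|$ once $\psi(z)>k$. Let $g_k$ be its fixed point, and $v_k=Ag_k$. Then
$$Qg_k=f-\tfrac12(v_k^2-k^2)^+\le f,\qquad v_k\ge Af .$$
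In particular $\rho(g_k)\le\Psi(f)$, which says that
$$\rho(\min\{v_k^2,k^2\})\le C:=2\big(\Psi(f)-\rho(f)\big).$$
Hence $\rho\{|v_k|>r\}\le C/r^2$ for $k\ge r$. Since $\nu$ is finite and $\nu\ll\rho$,
$$\omega(r):=\sup_{k\ge r}\nu\{|v_k|>r\}\longrightarrow0\qquad(r\to\infty).\tag{12}$$

**Step 3: the limit.** Put $h_k=\omega(k)^{1/3}+1/k$, which tends to $0$. For large $k$, the bound $v_k\ge Af$ gives $1+h_kv_k\ge\frac12$, and so $|v_k|/(1+h_kv_k)\le1/h_k$. Applying (11) to $g_k$ and $h_k$ yields
$$J(\nu)+\Psi(f)\ \ge\ \nu\Big(\frac f{(1+h_kv_k)^2}\Big)-\frac{\omega(k)}{2h_k^2}.$$
The last term tends to $0$. By (12), $h_kv_k\to0$ in $\nu$-measure. So the integral tends to $\nu(f)$ by bounded convergence. ∎

## 5. Proof of Theorem 1(i)

**Upper bound.** The set $\mathsf E_R=\{\nu:\nu(\Omega)\le R\}$ is vaguely compact. By (7), Markov's inequality and Lemma 5 with $g=0$, there are $c,C>0$ such that
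$$\mathbb P(\mathcal N_\varepsilon\notin\mathsf E_R)\le e^{-n(cR-C)}.\tag{13}$$
Let $F\subset\mathsf E$ be closed and let $r<\inf_FJ$. By (1), the compact set $F\cap\mathsf E_R$ is covered by finitely many open sets
$$\{\nu:\nu(Qg)-\rho(g)>r\},\qquad g\in L\mathcal C .$$
By (7) and Lemma 5, each of these has probability at most $e^{-n(r+o(1))}$. Combine this with (13), and let $R\to\infty$ and $r\uparrow\inf_FJ$.

**Lower bound.** Let $O\subset\mathsf E$ be open, and let $\nu\in O$ with $J(\nu)<\infty$. Fix a sequence $\varepsilon\to0$ along which $n^{-1}\log\mathbb P(\mathcal N_\varepsilon\in O)$ tends to its lower limit.

The expected total mass of $X^1_\varepsilon$ is bounded. So along a subsequence, $X_\varepsilon^1$ converges in law in $\mathsf E$ to some $X$ with finite expected total mass. By uniform approximation, $X^1_\varepsilon(f)\Rightarrow X(f)$ for every $f\in C_0$.

Let $g\in C_0$. For $s>1$ close to $1$ we have $s\,Qg\le Qg+c(g)$. By Lemma 5, the variables $e^{X^1_\varepsilon(Qg)}$ are then bounded in $L^s$, hence uniformly integrable, and
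$$\log\mathbb Ee^{X(Qg)}=\rho(g).$$
Since $X$ is a positive measure, $Qg\le f$ implies $\log\mathbb Ee^{X(f)}\ge\rho(g)$. Proposition 7 now gives
$$\log\mathbb Ee^{X(f)}\ge\Psi(f)\ge\nu(f)-J(\nu)\qquad(f\in C_0).\tag{14}$$

Choose $f_1,\dots,f_p\in C_c(\Omega)$ and an open ball $V\subset\mathbb R^p$ such that $\nu\in\pi^{-1}V\subset O$, where $\pi\nu'=(\nu'(f_i))_{i\le p}$. Fix an integer $k\ge1$. Put $\ell=\lfloor n/k\rfloor$ and $r=n/\ell$, so that $r\ge k$ and $r\to k$.

Splitting the ancestors into $\ell$ independent Poisson processes writes $\mathcal N_\varepsilon$ as the average of $\ell$ independent copies of $X^r_\varepsilon/r$. Since $V$ is convex,
$$\mathbb P(\mathcal N_\varepsilon\in O)\ge\mathbb P(\pi X^r_\varepsilon/r\in V)^{\ell}.$$
In the same way, $X^r_\varepsilon$ is the sum of $k$ independent copies of $X^1_\varepsilon$ and a remainder of expected mass $O(r-k)$. Hence $\pi X^r_\varepsilon/r$ converges in law to the mean $\bar\zeta_k$ of $k$ independent copies of $\pi X$. Since $V$ is open,
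$$\liminf_{\varepsilon\to0}n^{-1}\log\mathbb P(\mathcal N_\varepsilon\in O)\ge k^{-1}\log\mathbb P(\bar\zeta_k\in V).$$
Let $k\to\infty$. By Cramér's lower bound and (14), applied to $f=\sum\theta_if_i$, the lower limit of the right side is at least $-J(\nu)$.

**Goodness.** Apply the lower bound to the open set $\mathsf E\setminus\mathsf E_R$. With (13), it gives $J\ge cR-C$ on that set. So each sublevel set of $J$ lies in some $\mathsf E_R$. It is closed there, because (1) is a supremum of continuous functions. Hence it is compact.

Together with Lemma 6, this proves Theorem 1. ∎

## 6. Proof of Theorem 2

Now $\lambda_0$ is only assumed bounded.

**Exponential moments.** Let $\|f\|_*\le1/(8M^2)$. By (8) and Lemma 3(b), the map $\phi\mapsto A_\varepsilon(f+G(\phi))$ sends the ball $\|\phi\|_*\le2M\|f\|_*$ into itself, with Lipschitz constant at most $\frac12$.

Its fixed point satisfies $f=-L_\varepsilon\phi-G(\phi)$ and $\|\phi-A_\varepsilon f\|_*=O(\|f\|_*^2)$. Also $\beta_\varepsilon(\phi)=\mu_\varepsilon(f+G(\phi))$. Lemma 4 and (8) therefore give
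$$\Lambda_\varepsilon(f)=\mu_\varepsilon(f)+\tfrac12\mu_\varepsilon((A_\varepsilon f)^2)+O(\|f\|_*^3+\delta\|f\|_*^2).$$
Replace $f$ by $bf/\sqrt n$ and use (7). In both parts of the theorem, uniformly for $f$ in $\|\cdot\|_*$-bounded sets,
$$b^{-2}\log\mathbb Ee^{b^2Y_\varepsilon(f)}=\tfrac12\mu_\varepsilon((A_\varepsilon f)^2)+O(b/\sqrt n+\delta).\tag{15}$$
By Lemma 3, the right side is bounded by a constant $C$ for $\|f\|_*\le1$. For $f\in\mathcal D(E)$, it tends to $\frac12\rho((Af)^2)$.

**Tightness.** Let $w(t,x)=c\,e^{-|x|^2}$, with $c>0$ chosen so that $\|w\|_*=1$. For $y\in E$ put $g_y(y')=w(y')\mathbf 1\{y'\ge y\}$, where the order is coordinatewise. With $D=\partial_t\partial_{x_1}\cdots\partial_{x_d}$, every $f\in\mathcal D(E)$ can be written as
$$f=\int_ED(f/w)(y)\,g_y\,dy .$$
Fix a positive continuous probability density $\varpi$ on $E$. Almost surely $wY_\varepsilon$ is a finite signed measure, so Fubini's theorem gives
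$$|Y_\varepsilon(f)|\le\Theta_\varepsilon\,p(f),\qquad p(f)=\sup_E\frac{|D(f/w)|}{\varpi},\qquad\Theta_\varepsilon=\int_E|Y_\varepsilon(g_y)|\,\varpi(y)\,dy .$$
Since $\|g_y\|_*\le1$, Jensen's inequality and (15) give
$$\mathbb Ee^{b^2\Theta_\varepsilon}\le\int_E\mathbb Ee^{b^2|Y_\varepsilon(g_y)|}\,\varpi(y)\,dy\le2e^{Cb^2}.$$
Let $\mathcal K_R=\{z\in\mathcal D'(E):|z(f)|\le R\,p(f)\text{ for all }f\}$. Then
$$\mathbb P(Y_\varepsilon\notin\mathcal K_R)\le2e^{-b^2(R-C)}.\tag{16}$$
The seminorm $p$ is continuous and $\mathcal D(E)$ is separable. So $\mathcal K_R$ is weakly compact by the Banach–Alaoglu theorem, and countably many test functions metrize it. Since $Y_\varepsilon\in\bigcup_R\mathcal K_R$ almost surely, it is a Borel random element with a Radon law. Laws carried by this union are determined by their finite-dimensional marginals.

**Conclusion.** For $b=1$, (16) gives tightness. By (15), each $Y_\varepsilon(f)$ converges to a centered normal variable with variance $\rho((Af)^2)$. The Cramér–Wold device and Prokhorov's theorem prove (i).

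For $b\to\infty$, (16) gives exponential tightness, and the limit in (15) is a finite quadratic form. The Gärtner–Ellis theorem proves (ii) with the first formula for $I$. The second formula is (4) with $Hf=\sqrt\rho\,Af$. ∎
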